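\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mse}{\mathsf{mse}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Optimal Sampling of the Ornstein-Uhlenbeck Process through Queues: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ornee and Sun found the sampling policy that minimizes the remote estimation error of an Ornstein-Uhlenbeck (OU) process when the samples pass through a queue: Wait until the server is idle and the error has reached an explicit threshold. Their proof combines a reduction of the policy space, fractional programming, a free boundary problem, and Lagrangian duality. In this paper, we derive the theorem from one per-sample inequality. The cost of a sample is written as a sum of three terms, and the threshold policy minimizes each term separately. The inequality also holds for samples that wait in the queue, and summing it gives a lower bound on the time-average error that the threshold policy attains. The proof covers (i) every service time distribution with a finite positive mean and (ii) the problems with and without a sampling rate constraint.
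\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{monitor} that tracks a random signal over a slow link has to work with old samples. The \emph{age of information} \cite{Kaul} measures how old they are. A sampler that watches the signal can do better than one that only keeps the age small, because it can save its transmissions for the moments when the error is large. Sun, Polyanskiy, and Uysal \cite{SPU} made this precise for the Wiener process. Ornee and Sun \cite{OS} then treated the Ornstein-Uhlenbeck (OU) process
\begin{align}\label{eq_SDE}
dX_t=\theta(\mu-X_t)\,dt+\sigma\,dW_t,
\end{align}
where $\theta,\sigma>0$ and $W_t$ is a Wiener process. For a first-come, first-served (FCFS) queue with \emph{i.i.d.} service times, they showed that a threshold policy on the instantaneous error is optimal under a sampling rate constraint, and they identified the threshold.

The proof in \cite{OS} has four stages. Policies that sample while the server is busy are removed. The remaining problem is decomposed by Dinkelbach's method and a Lagrangian relaxation. The resulting optimal stopping problem is solved by the free boundary method, in terms of hypergeometric functions. Finally, a geometric multiplier is constructed to close the duality gap.

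In this paper, we give a short and self-contained proof of the same result, namely Theorems 1 and 2 of \cite{OS}. The simplifications are the following:
\begin{itemize}
\item The equation for the threshold says that a truncated Gaussian distribution has a prescribed variance. Read in this way, it supplies a test function whose required properties are evident from its definition. No special functions or optimal stopping theory are needed.

\item The test function splits the cost of one sample into three terms, each minimized by the threshold policy (Lemma \ref{lem_key}). The splitting allows an arbitrary error at the start of service. Hence, samples that wait in the queue need no separate treatment.

\item Summing this inequality over the samples bounds the time-average error directly (Lemma \ref{lem_lower}). No decomposition of a Markov decision process and no duality theorem is used.
\end{itemize}

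\subsection{Related Work}
The theorem and its threshold are due to \cite{OS}, which builds on \cite{SPU}. The later treatments known to us keep the architecture described above. Unstable Gauss-Markov processes were handled in \cite{Whittle}, again by the free boundary method. The closest simplification is that of Chen, Tang, Wang, Yang, and Tassiulas \cite{Chen}. They rewrote the objective as the expected squared error at a sampling time divided by the expected inter-sampling time, while relying on \cite{OS} for the reduction of the policy space and for strong duality. Step 1 in the proof of our Lemma \ref{lem_key} is a form of their computation, and of a related one in \cite{OS}, with an arbitrary initial error. For a channel without delay, Guo and Kostina \cite{GK} gave a shorter derivation of the OU threshold and also proved that the sampler and estimator are jointly optimal. Their model has no queue.

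On the other hand, our tools are classical. Verification with functions built from the scale and speed densities is standard in long-run average impulse control, e.g., \cite{HSZ}, and our test function is a reparametrization of the value function found in \cite{OS}. Delayed impulse control was reduced to problems without delay in \cite{OkS}. The comparison of shifted Gaussians in Lemma \ref{lem_key} is the one-dimensional case of Anderson's inequality \cite{Anderson}. Lemma \ref{lem_root} treats $f(\beta)$ as a minimum of affine functions, as in \cite{Dinkelbach,OS}. What we add is the three-term splitting, valid for fresh and queued samples alike, and its direct summation.

\section{Model and Formulation}
\subsection{System Model}
The signal obeys \eqref{eq_SDE} with a constant initial value $X_0$. Samples are taken at times $0=S_0\le S_1\le\cdots$ and join a single-server FCFS queue. Sample $i$ enters service at time $B_i$ and is delivered at time $D_i$, where $B_0=0$ and
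\begin{align}\label{eq_queue}
D_i=B_i+Y_i,\qquad B_{i+1}=\max\{S_{i+1},D_i\}.
\end{align}
The service times $Y_0,Y_1,\ldots\ge0$ are \emph{i.i.d.} and independent of the signal. We write $Y$ for a generic service time and assume only that $0<\EE[Y]<\infty$.

\subsection{Sampling Policies}
Let $\{\mathcal F^i_t,t\ge0\}$ be the usual augmentation of the filtration
\[
\sigma(U,\,Y_0,\ldots,Y_{i-1},\,X_s:s\le t),
\]
where $U$ is a random seed independent of the signal and the service times. A policy $\pi=(S_1,S_2,\ldots)$ is \emph{causal} if each $S_i$ is a finite stopping time of $\{\mathcal F^i_t\}$. The sampler of \cite{OS}, which observes the signal and the idle/busy state of the server, is causal in this sense: Before time $S_i$, the server state is determined by the earlier sampling times and $Y_0,\ldots,Y_{i-1}$. Sampling while the server is busy is allowed. By \eqref{eq_queue} and induction, $B_i$ is also a stopping time of $\{\mathcal F^i_t\}$.

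Following \cite{OS}, let $\Pi$ consist of the causal policies whose inter-sampling times are \emph{regenerative}. That is, finite random indices $k_1<k_2<\cdots$ cut the sequence $\{S_{i+1}-S_i\}$ into an initial segment and \emph{i.i.d.} cycles, with $\EE[S_{k_1}]<\infty$, $\EE[k_2-k_1]<\infty$, and $0<\EE[S_{k_2}-S_{k_1}]<\infty$. We use this assumption only through the renewal reward theorem \cite[Ch.~3]{Ross}, which gives
\begin{align}\label{eq_regen}
\lim_{n\to\infty}\frac{S_n}{n}=\lim_{n\to\infty}\frac{\EE[S_n]}{n}
=\frac{\EE[S_{k_2}-S_{k_1}]}{\EE[k_2-k_1]}\quad\text{a.s.}
\end{align}

\subsection{Estimator}
As in \cite{OS}, the estimator extrapolates the last delivered sample and draws no inference from the absence of a new one:
\begin{align}\label{eq_esti}
\hat X_t=\mu+(X_{S_i}-\mu)e^{-\theta(t-S_i)},\quad t\in[D_i,D_{i+1}).
\end{align}
Before $D_0$, the estimate may be any bounded deterministic function of time. Replacing $X_t$ by $X_t-\mu$, we assume from now on that $\mu=0$. The error associated with sample $i$ is
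\begin{align}
\varepsilon_i(t)=X_t-X_{S_i}e^{-\theta(t-S_i)},\quad t\ge S_i.
\end{align}
It equals $X_t-\hat X_t$ on $[D_i,D_{i+1})$, and it satisfies $\varepsilon_i(S_i)=0$ and $d\varepsilon_i=-\theta\varepsilon_i\,dt+\sigma\,dW_t$.

\subsection{Problem Formulation}
For a maximum sampling rate $f_{\max}\in(0,\infty]$, the problem is
\begin{align}
\mse_{\text{opt}}=\inf_{\pi\in\Pi}~&\limsup_{T\to\infty}\frac1T\,\EE\left[\int_0^T(X_t-\hat X_t)^2dt\right]\label{eq_problem}\\
\text{s.t.}~&\liminf_{n\to\infty}\frac1n\,\EE\left[\sum_{i=1}^n(S_{i+1}-S_i)\right]\ge\frac1{f_{\max}}.\label{eq_constraint}
\end{align}

\section{Main Results}
\subsection{Sampling without Rate Constraint}
Define $\rho=\EE[e^{-2\theta Y}]\in(0,1)$ and
\begin{align}
m=\mse_\infty=\frac{\sigma^2}{2\theta},\qquad \mse_Y=(1-\rho)m.
\end{align}
The function
\begin{align}
G(x)=\frac{e^{x^2}}{x}\int_0^xe^{-t^2}dt=\int_0^1e^{x^2(1-s^2)}ds
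\end{align}
increases continuously and strictly from $G(0)=1$ to $\infty$, as the second expression shows. Therefore,
\begin{align}\label{eq_threshold}
v(\beta)=\frac{\sigma}{\sqrt\theta}\,G^{-1}\!\left(\frac{\mse_\infty-\mse_Y}{\mse_\infty-\beta}\right)
\end{align}
is defined exactly for $\beta\in[\mse_Y,\mse_\infty)$, where it increases continuously and strictly from $0$ to $\infty$. Throughout the paper, $\beta$ ranges over this interval.

Let $\pi(\beta)$ be the threshold policy
\begin{align}\label{eq_policy}
S_{i+1}=\inf\{t\ge D_i:|\varepsilon_i(t)|\ge v(\beta)\}.
\end{align}
It takes a sample as soon as the server is idle and $|X_t-\hat X_t|\ge v(\beta)$, so $D_i=S_i+Y_i$. Under this policy, put
\begin{align}
f_1(\beta)&=\EE\left[\int_{D_i}^{D_{i+1}}(X_t-\hat X_t)^2dt\right],\\
f_2(\beta)&=\EE[D_{i+1}-D_i],\\
f(\beta)&=f_1(\beta)-\beta f_2(\beta).
\end{align}
We will see that these quantities are finite and do not depend on $i$.

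\begin{theorem}[Sampling without Rate Constraint \cite{OS}]\label{thm1}
The function $f$ has a unique root $\beta_1$. If $f_{\max}=\infty$, then $\pi(\beta_1)$ is an optimal solution to \eqref{eq_problem}, and
\[
\mse_{\mathrm{opt}}=f_1(\beta_1)/f_2(\beta_1)=\beta_1.
\]
\end{theorem}

\subsection{Sampling with Rate Constraint}
\begin{theorem}[Sampling with Rate Constraint \cite{OS}]\label{thm2}
Let $\beta_1$ be the unique root of $f$. If $f_2(\beta_1)>1/f_{\max}$, set $\beta=\beta_1$. Otherwise, the equation $f_2(\beta)=1/f_{\max}$ has a unique root, which we take as $\beta$. In both cases, $\pi(\beta)$ is an optimal solution to \eqref{eq_problem}--\eqref{eq_constraint}, and
\[
\mse_{\mathrm{opt}}=f_1(\beta)/f_2(\beta).
\]
\end{theorem}

\subsection{Discussions of the Results}
The proof gives \eqref{eq_threshold} a simple meaning. If $Z$ has the stationary distribution $N(0,m)$ and $v=v(\beta)>0$, then
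\[
\beta=\mse_Y+\rho\,\EE\big[Z^2\,\big|\,|Z|\le v\big];
\]
this is \eqref{eq_balance} below. The proof also yields slightly more than the theorems state. The optimal value is unchanged if $\limsup$ is replaced by $\liminf$ in \eqref{eq_problem}. Moreover, no causal policy with $\liminf_nS_n/n\ge1/f_{\max}$ a.s. does better, whether or not it is regenerative.

\section{Proof of the Main Results}
Theorem \ref{thm1} is the case $f_{\max}=\infty$ of Theorem \ref{thm2}, so we prove the latter. After evaluating the threshold policy, we (i) prove the per-sample inequality, (ii) use it to locate $\beta$, and (iii) sum it to obtain a matching lower bound. Three routine estimates are proven in the appendices. We write $x\wedge y=\min\{x,y\}$ and $x^+=\max\{x,0\}$.

\subsection{Preliminaries}
The following notion describes one sample, with time measured from the start of its service. A \emph{frame} is a tuple $(V,Y,Y',\tau)$, defined with respect to a filtration $\{\mathcal H_t\}$, such that
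\begin{itemize}
\item $dV_t=-\theta V_t\,dt+\sigma\,dW_t$ for an $\{\mathcal H_t\}$-Wiener process $W$, where $V_0$ is $\mathcal H_0$-measurable and $\EE[V_0^2]<\infty$;
\item $Y$ and $Y'$ have the service time distribution, $Y$ is $\mathcal H_0$-measurable and independent of $V_0$, and $Y'$ is independent of $\mathcal H_\infty$;
\item $\tau$ is a stopping time with $\tau\ge Y$ and $\EE[\tau]<\infty$.
\end{itemize}
Here $V$ is the error associated with the sample, $\tau$ is the time at which the next service starts, and $[Y,\tau+Y')$ is the period during which the estimator uses the sample. We can write
\begin{align}\label{eq_decomp}
V_t=e^{-\theta t}V_0+O_t,\qquad O_t=\sigma\int_0^te^{-\theta(t-s)}dW_s,
\end{align}
where $V_0$, $Y$, and $O$ are independent and $O_t$ is a centered Gaussian with variance $m(1-e^{-2\theta t})$. With $\varphi(x)=e^{-x^2/(2m)}$, the generator of $V$ is
\begin{align}\label{eq_generator}
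\mathcal Gu=\frac{\sigma^2}{2}u''-\theta xu'=\frac{\sigma^2}{2\varphi}(\varphi u')'.
\end{align}

\begin{lemma}[Dynkin's formula]\label{lem_dynkin}
In every frame, $\EE[\int_0^\tau V_t^2dt]<\infty$, and
\[
\EE[u(V_\tau)]-\EE[u(V_0)]=\EE\left[\int_0^\tau\mathcal Gu(V_t)\,dt\right]
\]
holds for $u(x)=x^2$ and for every compactly supported $u$ with a Lipschitz derivative.
\end{lemma}
\begin{proof}
See Appendix \ref{app_dynkin}.
\end{proof}

\begin{lemma}\label{lem_exit}
Let $\tau_v=\inf\{t\ge Y:|O_t|\ge v\}$. Then $\EE[\tau_v]$ is finite, continuous, and strictly increasing in $v\ge0$, and it tends to $\infty$ as $v\to\infty$.
\end{lemma}
\begin{proof}
See Appendix \ref{app_exit}.
\end{proof}

Consider the policy $\pi(\beta)$ and let $v=v(\beta)$. By the strong Markov property, $(\varepsilon_i(S_i+\cdot),Y_i,Y_{i+1},S_{i+1}-S_i)$ is independent of $\mathcal F^i_{S_i}$ and is distributed as the frame $(O,Y,Y',\tau_v)$. Hence,
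\begin{align}\label{eq_f12}
f_1(\beta)=\EE\left[\int_Y^{\tau_v+Y'}O_t^2\,dt\right],\qquad f_2(\beta)=\EE[\tau_v],
\end{align}
and the inter-sampling times are \emph{i.i.d.} with mean $f_2(\beta)\in[\EE[Y],\infty)$. Thus $\pi(\beta)\in\Pi$, and $\pi(\beta)$ satisfies \eqref{eq_constraint} if and only if $f_2(\beta)\ge1/f_{\max}$. Finiteness of $f_1(\beta)$ follows from \eqref{eq_step1} below.

The interval $[0,D_0)$ has finite expected cost, because $\EE[X_t^2]$ is bounded and $Y_0$ is independent of $X$. The cost of $[D_i,D_{i+1})$ is independent of $S_i$, and this interval can meet $[0,T]$ only if $S_i\le T$. So the expected cost of $[0,T]$ is at most a constant plus $f_1(\beta)\sum_{i\ge0}\PP(S_i\le T)$. By the elementary renewal theorem \cite[Ch.~3]{Ross}, this sum divided by $T$ tends to $1/f_2(\beta)$. Therefore, under $\pi(\beta)$,
\begin{align}\label{eq_upper}
\limsup_{T\to\infty}\frac1T\,\EE\left[\int_0^T(X_t-\hat X_t)^2dt\right]\le\frac{f_1(\beta)}{f_2(\beta)}.
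\end{align}

\subsection{The Per-Sample Inequality}
\begin{lemma}\label{lem_key}
For every $\beta$ and every frame,
\begin{align}\label{eq_key}
\EE\left[\int_Y^{\tau+Y'}V_t^2\,dt\right]\ge\beta\,\EE[\tau]+f(\beta).
\end{align}
\end{lemma}
\begin{proof}
Write $v=v(\beta)$, and define $b\in[0,m)$ by
\[
\beta=(1-\rho)m+\rho b.
\]

\emph{Step 1: Removing the delay.} For a finite stopping time $\eta$,
\[
\EE[V_{\eta+t}^2]=m+(\EE[V_\eta^2]-m)e^{-2\theta t}.
\]
Integrate this against $\PP(Y>t)\,dt$ for $\eta=\tau$ and for $\eta=0$, and subtract. Since $\int_0^\infty\PP(Y>t)e^{-2\theta t}dt=(1-\rho)/(2\theta)$, we get
\begin{align*}
\EE\left[\int_\tau^{\tau+Y'}\!\!V_t^2dt-\int_0^Y\!\!V_t^2dt\right]
&=\frac{1-\rho}{2\theta}\,\EE[V_\tau^2-V_0^2]\\
&=(1-\rho)\,\EE\left[\int_0^\tau\!(m-V_t^2)dt\right],
\end{align*}
where the last equality is Lemma \ref{lem_dynkin} with $\mathcal Gx^2=2\theta(m-x^2)$. Adding $\EE[\int_0^\tau(V_t^2-\beta)dt]$ to both sides gives
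\begin{align}\label{eq_step1}
\EE\left[\int_Y^{\tau+Y'}\!\!V_t^2dt\right]-\beta\,\EE[\tau]=\rho\,\EE\left[\int_0^\tau(V_t^2-b)\,dt\right].
\end{align}

\emph{Step 2: The test function.} Equation \eqref{eq_threshold} says that $G(\sqrt\theta\,v/\sigma)=m/(m-b)$, that is,
\[
(m-b)\int_0^v\varphi(y)\,dy=mv\varphi(v).
\]
The right-hand side equals $\int_0^v(m-y^2)\varphi(y)\,dy$, as differentiation in $v$ shows. Hence,
\begin{align}\label{eq_balance}
A(v)=0,\quad\text{where }A(x)=\int_0^x(b-y^2)\varphi(y)\,dy.
\end{align}
On $[0,\infty)$, the function $A$ starts at $0$, increases up to $\sqrt b$, and then decreases. Also, $b=0$ if $v=0$. So \eqref{eq_balance} implies that $b\le v^2$ and that $A\ge0$ on $[0,v]$. Define
\begin{align*}
h(x)&=\frac{2}{\sigma^2}\int_{|x|\wedge v}^v\frac{A(y)}{\varphi(y)}\,dy,\\
k(x)&=(x^2-b)\,\one\{|x|\ge v\}.
\end{align*}
Then $0\le h\le h(0)$, and $h$ vanishes for $|x|\ge v$. The function $k$ is nonnegative and nondecreasing in $|x|$. On $(-v,v)$ we have $h'=-2A/(\sigma^2\varphi)$, which vanishes at $\pm v$, so $h'$ is Lipschitz on $\mathbb R$. By \eqref{eq_generator},
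\[
x^2-b=\mathcal Gh(x)+k(x)\quad\text{for }|x|\ne v.
\]

\emph{Step 3: Three terms.} By Lemma \ref{lem_dynkin},
\begin{align}\label{eq_three}
&\EE\left[\int_0^\tau(V_t^2-b)\,dt\right]\nonumber\\
&\quad=\EE[h(V_\tau)]-\EE[h(V_0)]+\EE\left[\int_0^\tau k(V_t)\,dt\right].
\end{align}
The first term is at least $0$, and the second is at least $-h(0)$. For the third,
\[
\EE\left[\int_0^\tau\!k(V_t)dt\right]\ge\EE\left[\int_0^Y\!k(V_t)dt\right]\ge\EE\left[\int_0^Y\!k(O_t)dt\right].
\]
The first inequality holds because $k\ge0$ and $\tau\ge Y$. The second follows from \eqref{eq_decomp}: Among intervals of a given length, the centered one has the largest $O_t$-probability, so $|V_t|$ is stochastically at least $|O_t|$, and $Y$ is independent of both.

All of these bounds are equalities for the frame $(O,Y,Y',\tau_v)$, because there $V_0=0$, $|V_\tau|\ge v$, and $k(V_t)=0$ for $Y\le t<\tau$. This frame therefore minimizes \eqref{eq_three}, and hence the left-hand side of \eqref{eq_step1}. By \eqref{eq_f12}, the minimum is $f(\beta)$.
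\end{proof}

\subsection{Existence and Uniqueness of $\beta$}
\begin{lemma}\label{lem_root}
(i) $f_2$ is continuous and strictly increasing, and $f_2(\beta)\to\infty$ as $\beta\to\mse_\infty$.

(ii) $f$ is strictly decreasing and has a unique root $\beta_1$.
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{eq_f12} and Lemma \ref{lem_exit}. Applying Lemma \ref{lem_key} to the frame of another threshold policy gives $f(\beta)\le f_1(\beta')-\beta f_2(\beta')$ for all $\beta,\beta'$. Using this in both directions, we obtain for $\beta<\beta'$
\[
f_2(\beta)\le\frac{f(\beta)-f(\beta')}{\beta'-\beta}\le f_2(\beta').
\]
So $f$ is continuous and strictly decreasing. Next, let $Q=\EE[\int_0^YO_t^2dt]$, which satisfies $0<Q<m\,\EE[Y]$. For the frame $(O,Y,Y',Y)$, \eqref{eq_key} and \eqref{eq_step1} give
\[
f(\beta)\le\rho\,(Q-b\,\EE[Y]).
\]
Equality holds at $\beta=\mse_Y$, where $b=v=0$ and $\tau_v=Y$. Hence $f(\mse_Y)>0$, whereas $f(\beta)<0$ when $b$ is close to $m$.
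\end{proof}

\subsection{From One Sample to the Time Average}
\begin{lemma}\label{lem_lower}
Suppose that $f(\beta)\le0$ and $0<r<\infty$. Every causal policy with $\liminf_nB_n/n\ge1/r$ a.s. satisfies
\[
\liminf_{T\to\infty}\frac1T\,\EE\left[\int_0^T(X_t-\hat X_t)^2dt\right]\ge\beta+rf(\beta).
\]
\end{lemma}
\begin{proof}
Fix $T$, and let $n=\lceil rT\rceil$ and $L=2\max_{0\le i\le n}Y_i$. For $0\le i<n$, define $E_i=\{B_i\le T\}$ and
\[
\tau^{(i)}=\max\{Y_i,\ (B_{i+1}\wedge T)-B_i\}.
\]
If $\PP(E_i)>0$, then conditionally on $E_i$,
\[
\big(\varepsilon_i(B_i+\cdot),\,Y_i,\,Y_{i+1},\,\tau^{(i)}\big)
\]
is a frame for the filtration $\mathcal H_t=\mathcal F^{i+1}_{B_i+t}$. Indeed, $E_i\in\mathcal H_0$; the pair $(B_i,\varepsilon_i(B_i))$ is $\mathcal F^i_\infty$-measurable and thus independent of $Y_i$; and $Y_{i+1}$ is independent of $\mathcal F^{i+1}_\infty$. The moment conditions hold because $\tau^{(i)}\le Y_i+T$ and $|\varepsilon_i(B_i)|\le2\sup_{s\le T}|X_s|$ on $E_i$.

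In the original time scale, this frame is charged for the interval $[D_i,B_i+\tau^{(i)}+Y_{i+1})$. Since $B_i+\tau^{(i)}\le B_{i+1}$, the interval lies in $[D_i,D_{i+1})$, where $\varepsilon_i$ is the true estimation error. In particular, these intervals are disjoint. On $E_i$, the $i$-th interval ends by time $T+L$. Summing \eqref{eq_key} therefore gives
\begin{align}\label{eq_sum}
&\EE\left[\int_{D_0}^{T+L}(X_t-\hat X_t)^2dt\right]\nonumber\\
&\quad\ge\sum_{i=0}^{n-1}\Big(\beta\,\EE[\one_{E_i}\tau^{(i)}]+f(\beta)\,\PP(E_i)\Big)\nonumber\\
&\quad\ge\beta\,\EE[B_n\wedge T]+nf(\beta).
\end{align}
The last step uses $\one_{E_i}\tau^{(i)}\ge(B_{i+1}\wedge T)-(B_i\wedge T)$ and $f(\beta)\le0\le\beta$.

By Appendix \ref{app_tail}, the times after $T$ contribute $o(T)$ to the left-hand side of \eqref{eq_sum}. Because $B_n/T\ge rB_n/n$, the hypothesis implies that $(B_n\wedge T)/T\to1$ a.s., and hence in mean. Dividing \eqref{eq_sum} by $T$ and letting $T\to\infty$ proves the lemma.
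\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
There are two cases.

\emph{Case 1:} $f_2(\beta_1)>1/f_{\max}$. The policy $\pi(\beta_1)$ is feasible, and by \eqref{eq_upper} its cost is at most $f_1(\beta_1)/f_2(\beta_1)=\beta_1$. Every causal policy has $B_n\ge Y_0+\cdots+Y_{n-1}$. By the strong law of large numbers, Lemma \ref{lem_lower} applies with $r=1/\EE[Y]$, and it shows that the cost of every such policy is at least $\beta_1$.

\emph{Case 2:} $f_2(\beta_1)\le1/f_{\max}$. By Lemma \ref{lem_root}, the equation $f_2(\beta)=1/f_{\max}$ has a unique root $\beta$. This root satisfies $\beta\ge\beta_1$, so $f(\beta)\le0$. The policy $\pi(\beta)$ is feasible, and by \eqref{eq_upper} its cost is at most
\[
f_1(\beta)/f_2(\beta)=\beta+f_{\max}f(\beta).
\]
For any feasible $\pi\in\Pi$, \eqref{eq_regen} and \eqref{eq_constraint} give $\lim_nS_n/n\ge1/f_{\max}$ a.s. Since $B_n\ge S_n$, Lemma \ref{lem_lower} applies with $r=f_{\max}$, and it shows that the cost of $\pi$ is at least $\beta+f_{\max}f(\beta)$.
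\end{proof}

\section{Conclusion}
We have reproved the optimal sampling theorem of Ornee and Sun from a single inequality. Its three terms match the three features of the optimal policy: Sample only when the error has reached the threshold, send only fresh samples, and never leave the server idle while the error is above the threshold. The same inequality gives the existence and uniqueness of $\beta_1$ and the lower bound on the time-average error.

\appendices
\section{Proof of Lemma \ref{lem_dynkin}}\label{app_dynkin}
Apply It\^o's formula to $V_t^2$ up to the time $\eta_j=\tau\wedge j\wedge\inf\{t:|V_t|\ge j\}$. This gives
\[
2\theta\,\EE\left[\int_0^{\eta_j}V_t^2dt\right]\le\EE[V_0^2]+\sigma^2\EE[\tau],
\]
and the first claim follows by letting $j\to\infty$. It\^o's formula is valid for every function with an absolutely continuous derivative \cite[Sec.~3.7]{KS}, so
\[
u(V_\tau)-u(V_0)=\int_0^\tau\mathcal Gu(V_t)\,dt+\sigma\int_0^\tau u'(V_t)\,dW_t.
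\]
The values of $\mathcal Gu$ on a Lebesgue-null set do not affect the first integral. For the functions in the lemma, $|u|$, $|\mathcal Gu|$, and $(u')^2$ are bounded by a multiple of $1+x^2$. By the first claim, both integrals are integrable and the stochastic integral has mean zero.

\section{Proof of Lemma \ref{lem_exit}}\label{app_exit}
The function
\[
R(x)=\frac{2}{\sigma^2}\int_0^x\frac{1}{\varphi(y)}\int_0^y\varphi(z)\,dz\,dy
\]
is smooth and even, and it increases strictly from $0$ to $\infty$ on $[0,\infty)$. By \eqref{eq_generator}, $\mathcal GR=1$. Let $V$ start at $x\in(-v,v)$, and let $\eta$ be its exit time from this interval. It\^o's formula gives $\EE[\eta\wedge t]=\EE[R(V_{\eta\wedge t})]-R(x)\le R(v)$. Hence $\eta$ is finite a.s., and letting $t\to\infty$ yields $\EE[\eta]=R(v)-R(x)$. By the Markov property at time $Y$,
\[
\EE[\tau_v]=\EE[Y]+\EE\big[(R(v)-R(O_Y))^+\big].
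\]
The right-hand side is finite, continuous, and unbounded in $v$. It is strictly increasing because $\PP(|O_Y|<v)>0$ for every $v>0$.

\section{The Cost after Time $T$ in \eqref{eq_sum}}\label{app_tail}
The process $M_t=e^{\theta t}X_t$ is a martingale. For $t\in[D_i,D_{i+1})$, we have $X_t-\hat X_t=e^{-\theta t}(M_t-M_{S_i})$. Under every policy, therefore,
\[
(X_t-\hat X_t)^2\le\Gamma_t:=4e^{-2\theta t}\sup_{s\le t}M_s^2,\quad t\ge D_0.
\]
Doob's inequality gives $\EE[\Gamma_t]\le16\,\EE[X_t^2]\le16(X_0^2+m)$. Since $\Gamma$ depends only on the signal, it is independent of $L$, and
\[
\EE\left[\int_T^{T+L}\Gamma_t\,dt\right]\le16(X_0^2+m)\,\EE[L].
\]
Finally, $\EE[L]\le2a+2(n+1)\,\EE[(Y-a)^+]$ for every $a>0$. Dividing by $n$ and letting first $n$ and then $a$ tend to infinity shows that $\EE[L]=o(n)=o(T)$.

\end{document}
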